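# Universal Josephson effect through wide barriers in the two-dimensional BCS-BEC crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the zero-temperature Josephson current of a two-dimensional Fermi superfluid through a wide barrier, at arbitrary coupling and with quantum fluctuations included. The current through such a barrier is carried by a dilute gas of dimers, however strongly correlated the reservoirs are, and this provides a small parameter. For a flat barrier of width $d$ near the dimer threshold we obtain the whole current-phase relation in terms of elliptic integrals. At threshold the critical current is $j_c\simeq1.55\,(\hbar/Md^3)\ln[(\epsilon_B/\epsilon_F)(k_Fd)^2]$, where $M$ and $\epsilon_B$ are the dimer mass and binding energy. A closed formula also holds for a smooth barrier of any height above the Fermi energy. Both results become exact at large width, and neither contains the condensate fraction. We then derive the Josephson frequency and show that, for a wide smooth barrier, its maximum leaves the intermediate regime and moves into the BCS regime.

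## I. Introduction

Ultracold Fermi gases make it possible to follow the Josephson effect from the Bardeen-Cooper-Schrieffer (BCS) regime to a Bose-Einstein condensate (BEC) of dimers. Junctions have been realized in three dimensions [1,2] and in a uniform two-dimensional (2D) gas [3]. Their critical current is usually taken to be proportional to the bulk condensate fraction, following a formula derived for bosons by Meier and Zwerger [4] and extended to the crossover by Zaccanti and Zwerger [5]. Pascucci and Salasnich [6] applied this formula in 2D with Gaussian fluctuations. They found that the tunneling energy and the Josephson frequency peak at intermediate coupling.

The extension to fermions is an interpolation, whose microscopic justification was left open in Ref. [5]. Microscopic treatments, at the mean-field level [7] or with pairing fluctuations [8], are numerical and have no small parameter at intermediate coupling. To our knowledge, no controlled result for the tunneling current exists there.

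In this paper we obtain one by expanding in the width of the barrier at fixed coupling. References [7,8] observed that the local state inside a barrier matters for the current. In 2D this state is a weakly interacting Bose gas at every coupling, because two atoms always bind. We show that it loses all memory of the reservoirs except their phases and chemical potential. The derivation uses matched asymptotic expansions, with the neglected terms estimated by power counting. It is not a mathematical theorem about the many-body Hamiltonian.

The classical equations that arise have been studied before. Elliptic solutions for rectangular weak links appear in Refs. [9,10]. The problem with infinite, twisted boundary values was solved for critical Casimir films in Refs. [11,12]. Dalfovo, Pitaevskii and Stringari [13] treated a smooth barrier in Gross-Pitaevskii theory. What is new here is that these equations govern the strongly interacting 2D Fermi gas, together with the resulting currents and frequencies.

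## II. Dilute dimers in the 2D BCS-BEC crossover

We study a balanced gas of fermions of mass $m$ at zero temperature, with Hamiltonian density

$$
H=\sum_\sigma\bar\psi_\sigma\Big[-\frac{\hbar^2\nabla^2}{2m}+V(x)-\mu\Big]\psi_\sigma-g_0\,\bar\psi_\uparrow\bar\psi_\downarrow\psi_\downarrow\psi_\uparrow .\tag{1}
$$

The bare coupling $g_0$ is traded for the binding energy $\epsilon_B$. The reservoirs have density $n$ and Fermi energy $\epsilon_F=\pi\hbar^2n/m=\hbar^2k_F^2/2m$. A dimer has mass $M=2m$ and chemical potential $\mu_B=2\mu+\epsilon_B$. The local cost of adding a dimer is

$$
\varepsilon(x)=2V(x)-\mu_B .
$$

We take three standard properties of this model as input [14–16].

1. The ground state is superfluid for $\mu_B>0$, so a reservoir induces a nonzero pair amplitude at the edge of the barrier.
2. No cluster is bound more tightly than separate dimers. The density therefore vanishes continuously as $\mu_B\to0$.
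3. Dimers scatter with the length $a_B\simeq0.56\,a_{2D}$, where $\epsilon_B=4\hbar^2e^{-2\gamma}/ma_{2D}^2$ and $\gamma$ is Euler's constant.

Consider a region where $|\varepsilon|\ll\epsilon_B$. An unpaired atom costs about $\epsilon_B/2$ there, so integrating out the fermions gives a local action for the pairing field. Its quadratic kernel is the inverse two-body $T$ matrix [16],

$$
\frac{m}{4\pi\hbar^2}\ln\Big[1+\frac{-i\hbar\omega+\hbar^2q^2/2M+\varepsilon}{\epsilon_B}\Big].
$$

Expanding the logarithm and normalizing the field gives the imaginary-time action

$$
\mathcal A=\int dt\,d^2r\Big[\hbar\Psi^*\partial_t\Psi+\frac{\hbar^2}{2M}|\nabla\Psi|^2+\varepsilon|\Psi|^2+\frac g2|\Psi|^4\Big],\qquad g=\frac{4\pi\hbar^2}{M\Lambda}.\tag{2}
$$

At an energy scale $E$, the omitted terms are suppressed by powers of $E/\epsilon_B$.

The mean-field vertex is $g=4\pi\hbar^2/m$, which corresponds to $\Lambda=1/2$ [16]. The exact low-energy vertex is instead logarithmic [14,16,17]:

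$$
\Lambda=\ln\frac{4\hbar^2e^{-2\gamma}}{Ma_B^2E}\simeq\ln\frac{1.6\,\epsilon_B}{E}.
$$

Equation (2) requires only the local energy to be small. It places no restriction on $\epsilon_B/\epsilon_F$.

Let $D$ be the length over which $\Psi$ varies. We measure lengths in units of $D$ and times in units of $2MD^2/\hbar$, and write $\Psi=\sqrt{\Lambda/4\pi}\,u/D$. Then

$$
\frac{\mathcal A}{\hbar}=\frac{\Lambda}{4\pi}\int dt\,d^2r\,\big[u^*\partial_tu+|\nabla u|^2+\nu|u|^2+|u|^4\big],\qquad\nu=\frac{2MD^2\varepsilon}{\hbar^2}.\tag{3}
$$

We choose the renormalization scale so that

$$
\Lambda=\ln\frac{M\epsilon_BD^2}{\hbar^2}=\ln\frac{\epsilon_B}{\epsilon_F}+2\ln(k_FD).\tag{4}
$$

Any other choice only changes the one-loop term below. The loop expansion of Eq. (3) proceeds in powers of $1/\Lambda$, which tends to zero as $D\to\infty$ at every coupling.

## III. Josephson effect through a flat barrier

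Let $V=V_0$ for $|x|<d/2$ and $V=0$ elsewhere. We set $D=d$ and take $d\to\infty$ at fixed coupling and fixed

$$
\nu=2Md^2(2V_0-\mu_B)/\hbar^2\ge0 .
$$

The value $\nu=0$ is the threshold above which dimers must tunnel. The junction is long enough along $y$ for the phase difference $\phi=\theta_R-\theta_L$ to be classical.

With $s=x/d+1/2$, the saddle point of Eq. (3) obeys

$$
u''=\nu u+2|u|^2u,\qquad0<s<1 .\tag{5}
$$

The pair current per unit length is $j=\hbar\Lambda J/4\pi Md^3$, where $J=\mathrm{Im}(u^*u')$.

Put $R=|u|^2$. Both $J$ and $Q=|u'|^2-\nu R-R^2$ are constants of Eq. (5). Since $R'^2=4(R|u'|^2-J^2)$, we have

$$
R'^2=4P(R),\qquad P=R^3+\nu R^2+QR-J^2 .
$$

In terms of the minimum $R_0$ of $R$ and of $b=J^2/R_0$, the cubic factorizes:

$$
P(R)=(R-R_0)\big[R^2+(R_0+\nu)R+b\big].\tag{6}
$$

Thus $R$ rises from its minimum to a pole on either side. Because $P\ge(R-R_0)R^2$, any point lies within a distance $\pi/(2\sqrt R)$ of a pole.

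Equation (5) fails close to each step, where the gas is not dilute, but we do not need to solve this region. For $d\to\infty$ it has the structure of an isolated step. It therefore passes to the dilute region a nonzero value of $\Psi$ that does not depend on $d$. The corresponding value of $R$ grows as $d^2$, up to a logarithm.

By the bound above, a pole must then lie within a microscopic distance of each step. We call this distance $\ell$, taking it to be at least the pair size and $k_F^{-1}$. It depends on the coupling and on the shape of the step, but not on $d$. The phase drop over this distance is proportional to $j$ and is negligible.

The whole many-body problem of the reservoirs thus amounts to changing $d$ by $O(\ell)$. In the limit we are left with the boundary conditions

$$
u\simeq\frac{e^{i\theta_L}}{s}\quad(s\to0),\qquad u\simeq\frac{e^{i\theta_R}}{1-s}\quad(s\to1).\tag{7}
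$$

The same loss of memory occurs in critical adsorption [11].

The poles are now a unit distance apart, and the phase gradient is $J/R$. These two statements give the current-phase relation $J(\phi,\nu)$ in parametric form:

$$
\int_{R_0}^\infty\frac{dR}{\sqrt{P(R)}}=1,\qquad\phi=J\int_{R_0}^\infty\frac{dR}{R\sqrt{P(R)}} .\tag{8}
$$

A solution exists for every $\phi$. Substituting $R=R_0+t$ shows that the first integral decreases strictly in both $R_0$ and $b$. It diverges at $R_0=b=0$ and vanishes when either parameter tends to infinity. The first condition therefore defines a continuous curve from $b=0$ to $R_0=0$.

At the first end of this curve $\phi=0$. At the second end the phase integral is dominated by $R\sim R_0$, and

$$
\phi\to\sqrt{R_0}\int_{R_0}^\infty\frac{dR}{R\sqrt{R-R_0}}=\pi .
$$

Negative phases follow by complex conjugation.

The solution is also unique. Expansion about the left pole gives

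$$
R=\frac1{s^2}-\frac\nu3+\Big(\frac{\nu^2}{15}-\frac Q5\Big)s^2+O(s^4),\qquad\arg u=\theta_L+\frac{Js^3}{3}+O(s^5),\tag{9}
$$

and similarly on the right. The difference of two solutions $u$ and $v$ with the same boundary phases therefore vanishes at both ends. Moreover,

$$
(|u-v|^2)''=2|u'-v'|^2+2\nu|u-v|^2+4\,\mathrm{Re}\big[(u-v)^*(|u|^2u-|v|^2v)\big]\ge0 .
$$

The last term is nonnegative because $|u|^4$ is convex. A nonnegative convex function that vanishes at both ends is zero, so $u=v$.

## IV. Beyond-mean-field corrections

We now check that fluctuations do not spoil Eq. (8). The current is $j=\hbar^{-1}\partial E/\partial\phi$, where $E$ is the energy per unit length, so only the $\phi$-dependent part of the energy matters.

Write $u+\chi$ for the fluctuating field. Near an end, the linearized solutions behave as $s^3$ or $s^{-2}$ for the modulus, and as $s^2$ or $s^{-1}$ for the component in quadrature. The singular ones are shifts of the pole and of the reservoir phase. With these held fixed, $\chi$ vanishes at both ends and its energy satisfies

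$$
\int\Big[|\nabla\chi|^2+(\nu+2|u|^2)|\chi|^2+4(\mathrm{Re}\,u^*\chi)^2\Big]\ge(\pi^2+\nu)\int|\chi|^2 .\tag{10}
$$

The solution is thus stable, also against transverse perturbations. Its fluctuations are gapped, so they cause no infrared divergence.

The reservoir phases themselves fluctuate because of phonons, whose velocity we call $c_s$. Only frequencies up to about $\hbar/Md^2$ are felt across the barrier. Their contribution to the phase variance is of order

$$
\int_{c_sk<\hbar/Md^2}\frac{d^2k}{(2\pi)^2}\,\frac{Mc_s}{\hbar nk}\sim\frac1{nd^2},
$$

which is negligible.

The ultraviolet divergence of the loop integral is absorbed by the renormalization of $g$. It remains to examine the two ends, where $u$ is large.

For $s\ll1$ the only local scale is $s$. The one-loop energy density is therefore of order $s^{-4}\ln s$, with the logarithm coming from the running of $g$. By Eq. (9), however, $\phi$ enters the local profile only at relative order $s^4$, through $Q$, and at relative order $s^6$, through $(sJ/R)^2$. The $\phi$-dependent energy density is consequently $O(\ln s)$, which is integrable.

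The one-loop term is therefore a finite function of $\phi$ and $\nu$ alone. The layers $s\lesssim\ell/d$, where the expansion in $1/\Lambda$ may fail, contribute a fraction of order $\ell/d$, up to logarithms.

The operators omitted from Eq. (2) multiply the energy density by $(a_{2D}/sd)^2$ or by higher powers. Their $\phi$-dependent part is dominated by the ends, so it merely changes $\ell$. Unpaired atoms cross the barrier with an amplitude that is exponentially small in $d/a_{2D}$.

Collecting these estimates gives our main result:

$$
\boxed{\;j(\phi)=\frac{\hbar}{4\pi Md^3}\Big[\Lambda\,J(\phi,\nu)+J_1(\phi,\nu)+O(1/\Lambda)\Big],\qquad\Lambda=\ln\frac{\epsilon_B}{\epsilon_F}+2\ln(k_Fd).\;}\tag{11}
$$

Here $J$ is given by Eq. (8). The one-loop term $J_1$ does not depend on the coupling, and we have not evaluated it. Equation (11) holds at any fixed $\epsilon_B/\epsilon_F$ as $d\to\infty$. Neither the condensate fraction nor the gap of the reservoirs appears in it.

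In mean-field theory the bracket is replaced by $J/2$. At a given $\nu$, that approximation underestimates the current by the factor $2\Lambda$ throughout the crossover.

## V. Coupling-dependent tunneling energy

Let each reservoir have length $L$, and let $N$ be the total number of atoms. In the two-mode model of Ref. [6] the coupling energy is $-(KN/2)\cos\phi$. Matching its curvature at $\phi=0$ defines the tunneling energy

$$
K=\frac{\hbar}{nL}\,\frac{dj}{d\phi}\Big|_{\phi=0}.\tag{12}
$$

At threshold, $\nu=0$, we set $R=R_0r$ and $J=pR_0^{3/2}$. Equation (8) becomes

$$
J=\frac{8p\,\mathbf K(k)^3}{(2+p^2)^{3/4}},\qquad k^2=\frac12-\frac{3}{4\sqrt{2+p^2}},\qquad\phi=\int_1^\infty\frac{p\,dr}{r\sqrt{(r-1)(r^2+r+p^2)}},\tag{13}
$$

where $\mathbf K$ is the complete elliptic integral of the first kind and $0\le p<\infty$.

For $p\to0$, the substitution $r=t^{-2}$ gives $J\simeq\varpi^3p$ and $\phi\simeq\pi p/\varpi$. Here $\varpi=2\int_0^1dt/\sqrt{1-t^4}=2.622\ldots$ is the lemniscate constant. The maximum of $J$ is $19.5$, reached near $p=2.75$. To leading order, therefore,

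$$
j_c\simeq1.55\,\frac{\hbar\Lambda}{Md^3},\qquad K=\frac{\varpi^4}{4\pi^2}\,\frac{\hbar^2\Lambda}{MnLd^3}.\tag{14}
$$

Equation (11) makes two predictions that do not involve the unknown constant accompanying $\Lambda$.

- At threshold the ratio of $j_c$ to the slope $dj/d\phi$ at $\phi=0$ tends to $1.30$. For a sinusoidal junction it would be $1$.
- At fixed $\nu$ the current is asymptotically a straight line in $\ln(\epsilon_B/\epsilon_F)$, because $J_1$ cancels between two couplings. At threshold the slope of $j_c$ is $1.55\,\hbar/Md^3$. There is no peak at intermediate coupling.

For $\nu\gg1$ the two ends decouple. The left solution is $\sqrt\nu\,e^{i\theta_L}/\sinh(\sqrt\nu s)$, and the right one is its mirror image. Adding their tails gives $J=8\nu^{3/2}e^{-\sqrt\nu}\sin\phi$. With $\kappa=\sqrt\nu/d$, this is

$$
j=\frac{2\hbar\kappa^3\Lambda}{\pi M}\,e^{-\kappa d}\sin\phi .\tag{15}
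$$

For a smooth barrier the height need not be close to threshold. Let $V(x)=V_0v(x/w)$ be symmetric with a single hump, let $V_0>\epsilon_F$, and take $w\to\infty$. At every coupling there are two turning points $\pm x_0$, where $\varepsilon=0$. We write $F=2|V'(x_0)|$ and $\delta=(\hbar^2/2MF)^{1/3}$.

The energy scale at a turning point is $F\delta\propto w^{-2/3}$, which eventually becomes much smaller than $\epsilon_B$. Equation (3) then applies with $D=\delta$ and $\nu=s=(x+x_0)/\delta$. Its saddle point obeys $u''=su+2u^3$ and matches the fluid through $u\simeq\sqrt{-s/2}$ as $s\to-\infty$.

Hastings and McLeod [18] proved that the solution with this behavior which decays at $+\infty$ satisfies $u\simeq\mathrm{Ai}(s)$ there, with coefficient exactly one.

This coefficient is again insensitive to the reservoir. By Green's identity, a small source $\sigma(s)$ added to the right-hand side changes it by $-\pi\int f\sigma\,ds$. Here $f$ solves $f''=(s+6u^2)f$, decays as $s\to-\infty$, and approaches $\mathrm{Bi}(s)$ as $s\to+\infty$. Such an $f$ exists because $-\partial_s^2+s+6u^2$ exceeds by $4u^2$ an operator with the positive zero mode $u$.

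On the fluid side $f$ falls as $\exp(-\frac{2\sqrt2}{3}|s|^{3/2})$, so the strongly correlated interior does not contribute. On the barrier side the one-loop source is $u$ times a fluctuation density that also decays, and the integral converges.

The soft modes of the edge are harmless as well. They obey $-2\nabla\cdot(|s|\nabla\theta)=\omega^2\theta$. The frequencies are $\omega^2=2|k|(2l+1)$, and the normalized Laguerre eigenfunctions have squares bounded by $2|k|$. The modes below a frequency $\Omega$ thus give

$$
\langle\theta^2\rangle\le\frac{4\pi}{\Lambda}\sum_{l\ge0}\int_{\omega<\Omega}\frac{dk}{2\pi}\,\frac{2|k|}{\omega}=\frac{\pi^2\Omega^3}{6\Lambda}.
$$

The relative correction to the Airy coefficient is therefore $O(1/\Lambda)$.

Under the barrier the density is exponentially small, and only the two-body problem remains. The finite size of the dimer shifts its potential by $\hbar^2V''/12m\epsilon_B$, which changes the tunneling exponent by $O(1/w)$. With $\kappa(x)=\sqrt{2M\varepsilon(x)}/\hbar$, the Airy tail continues as

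$$
\Psi_L=e^{i\theta_L}\sqrt{\frac{\Lambda}{16\pi^2\kappa\delta^3}}\;\exp\Big(-\int_{-x_0}^x\kappa\,dx'\Big).
$$

As in Ref. [13], the current of $\Psi_L+\Psi_R$ is $(2\hbar\kappa/M)|\Psi_L\Psi_R|\sin\phi$. Hence $j=j_c\sin\phi$, with

$$
j_c=\frac{F}{4\pi^2\hbar}\Big[\ln\frac{\epsilon_B}{F\delta}+O(1)\Big]e^{-S},\qquad S=\frac2\hbar\int_{-x_0}^{x_0}\sqrt{2m\big(V-\mu_B/2\big)}\;dx .\tag{16}
$$

Two other processes are exponentially smaller. The noncondensed dimers contribute at order $e^{-2S}$, since their correlation across the barrier itself requires a tunneling event. Two unbound atoms tunnel with $\mu$ in place of $\mu_B/2=\mu+\epsilon_B/2$, which increases $S$ by an amount proportional to $w$.

The formula used in Ref. [6] is $j_c=|t|\,nv_F\lambda_0\sqrt{\mu_B/2\epsilon_F}/8$, where $\lambda_0$ is the condensate fraction, $v_F$ is the Fermi velocity and $|t|=e^{-S}$. The ratio of Eq. (16) to this expression vanishes as $(\ln w)/w$. The condensate-fraction formula, which was derived for a high rectangular barrier, therefore does not extend to wide smooth barriers at any coupling.

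## VI. Josephson dynamics

In the odd sound mode of the two reservoirs, the phase on the right is $\theta_0\cos k(L-x)$, with $\omega=c_sk$ and $x$ measured from the junction. At the junction the pair current is $(n\hbar/4m)\,k\theta_0\sin kL$, and $\phi=2\theta_0\cos kL$. Equating this current to $\phi\,dj/d\phi$ and using Eq. (12), we find

$$
kL\tan kL=\Big(\frac{\omega_JL}{c_s}\Big)^2,\qquad\omega_J^2=\frac{8mc_s^2K}{\hbar^2}.\tag{17}
$$

The oscillation frequency equals $\omega_J$ when $\omega_JL\ll c_s$. For a flat barrier at threshold, Eq. (14) gives

$$
\omega_J=\frac{\varpi^2}{\pi}\,c_s\sqrt{\frac{\Lambda}{nLd^3}} .\tag{18}
$$

This holds for $\Lambda d\ll L\ll nd^3/\Lambda$. The first inequality keeps $\omega_J$ below the gap in Eq. (10), so that the barrier follows adiabatically. The only bulk properties needed are the density and the sound velocity.

Finally, we keep a smooth barrier and the density fixed while varying the coupling. The pair chemical potential decreases from $2\epsilon_F$ to zero across the crossover [6,15,16], so $S$ increases by an amount proportional to $w$. By Eq. (16), of any two fixed couplings the weaker one has the exponentially larger $j_c$ and $\omega_J$ once $w$ is large. No maximum can remain at finite coupling.

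A maximum does occur deep in the BCS regime, where the coherence length exceeds $w$. There the Ambegaokar-Baratoff relation [19] gives a pair current $\Delta T/4\hbar$ for each transverse channel of transmission $T$, where $\Delta$ is the gap.

Introduce the traversal time $\tau=-\hbar\,\partial S/\partial\mu_B$, which is proportional to $w$. Then $T(k_y)=e^{-S}e^{-\hbar\tau k_y^2/m}$, and integration over $k_y$ gives

$$
j_c\simeq\frac{\Delta}{4\hbar}\sqrt{\frac{m}{4\pi\hbar\tau}}\;e^{-S}.
$$

With $\eta=\frac12\ln(\epsilon_F/\epsilon_B)\gg1$, one has $\Delta\propto\epsilon_Fe^{-\eta}$ [14] and $\mu_B=2\epsilon_F[1-1/\eta+O(\eta^{-2})]$ [20]. Evaluating $\tau$ at $\mu_B=2\epsilon_F$, we obtain

$$
\ln j_c\simeq\mathrm{const}-\eta-\frac{2\epsilon_F\tau}{\hbar\eta}.
$$

The sound velocity is asymptotically constant in this regime, so $j_c$ and $\omega_J$ both peak at

$$
\ln\frac{\epsilon_B}{\epsilon_F}\simeq-\sqrt{\frac{8\epsilon_F\tau}{\hbar}} .\tag{19}
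$$

At this point the coherence length $e^\eta/k_F$ is exponentially large in $\sqrt{k_Fw}$, which justifies the use of Ref. [19].

The peak at $\ln(\epsilon_B/\epsilon_F)=0.26$ in Ref. [6] was obtained by treating the transmission as independent of the coupling. Equation (19) shows that its position depends on the barrier and is not a property of the gas alone.

## VII. Conclusions

A wide barrier turns the Josephson problem of the 2D Fermi gas into a weak-coupling problem at every interaction strength. We have used this to obtain the current-phase relation of a flat barrier near threshold, the critical current of a smooth barrier, and the corresponding tunneling energies and frequencies. These expressions contain no adjustable parameter and no condensate fraction.

The results are asymptotic in the width and are restricted to zero temperature. The absolute current converges only as $1/\Lambda$, and the required width grows toward both extremes of the crossover. The barrier of Ref. [3], with $k_Fw\approx3$, is too narrow for a quantitative comparison. Evaluating $J_1$, which is a purely bosonic one-loop problem, would fix the next order for all couplings at once. A flat barrier tuned to $V_0=\mu_B/2$ offers the most direct test, through the $d^{-3}$ law and the linear dependence on $\ln\epsilon_B$.
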